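\documentclass[pra,reprint,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Training variational quantum algorithms with collective non-demolition measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of logical gates needed to train an arbitrary variational circuit with $M$ parameters and $k$ gates.
Existing non-demolition schemes return one derivative per circuit, so their cost is proportional to $Mk$.
We couple the detector to many copies of the system and read all the derivatives while the circuit is run backward.
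Two classical randomizations cancel the back-action of the detector to any prescribed order.
We prove that, up to logarithms, the whole gradient is obtained with error $\eps$ from $k(\eps^{-2}+\sqrt{s}\,\eps^{-1})$ gates, where $s$ is the number of derivatives larger than $\eps/2$.
We then prove that a point where all derivatives are below $\eps$ is reached with $kM^{o(1)}\eps^{-3}$ gates in total, with no assumption on $s$.
The classical processing is efficient, and the number of Pauli strings in the Hamiltonian does not enter either gate count.
The price is a quantum memory that holds many copies of the system.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Finding low-energy states of interacting quantum systems is a central task in chemistry and in many-body physics.
A Variational Quantum Algorithm (VQA) addresses it by preparing a trial state with a parametrized circuit and adjusting the parameters to lower the energy \cite{Peruzzo,Cerezo}.
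Most of the effort goes into the derivatives of the energy.
A classical computer obtains all the derivatives of a function for about the price of one evaluation.
On a quantum computer, reading one derivative disturbs the state that carries the others.

The usual Direct Measurement (DM) therefore prepares new states for each derivative \cite{Schuld}.
The Quantum Non-Demolition Measurement (QNDM) of Ref.~\cite{Solinas} writes a derivative in the phase of a detector qubit.
Melegari, Abdul Razaq, Minuto and Solinas compared the two over complete optimizations \cite{Melegari}.
Their simulations show similar convergence, with a gate saving for QNDM that, for deep circuits, is linear in the number $J$ of Pauli strings of the Hamiltonian.
Both methods, however, repeat a circuit of $k$ gates for each of the $M$ parameters at every iteration.
For deep circuits, $M$ is comparable to $k$.

Several ways to reduce this factor are known.
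It can be removed for special circuit families \cite{Bowles}.
For general circuits, coherent gradient estimation reaches error $\eps$ with about $\sqrt{M}/\eps$ circuit runs \cite{Gilyen,Huggins}.
Abbas {\it et al.} move many copies through the circuit and apply gentle threshold tests \cite{AR,BO} along the way \cite{Abbas}.
Their gate count is nearly linear in $k$, but their classical processing is exponential in the number of qubits.

Progress in shadow tomography has since lowered the number of {\it copies} needed to estimate $M$ observables.
Sequential weak measurements need about $\sqrt{M}/\eps^{2}$ copies \cite{Sinha,COPW}, and a bound polylogarithmic in $M$ is now known \cite{JHL,Grewal}.
Li attains $O(\eps^{-2}\log^5M)$ copies in polynomial time and applies this to gradients \cite{Li}.
That protocol simulates Hamiltonians containing all $M$ observables, and its main theorem bounds the number of gates only by a polynomial.
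Our figure of merit is the total number of gates, as in Ref.~\cite{Melegari}.

In this article, we introduce a collective QNDM and prove two results for arbitrary circuits.
The gradient costs $\Ot(\eps^{-2}+\sqrt{s}\,\eps^{-1})$ circuit runs, where $s$ counts only the derivatives larger than $\eps/2$ (Theorem~\ref{thm:grad}).
The complete optimization costs $M^{o(1)}\eps^{-3}$ runs, whatever the value of $s$ (Theorem~\ref{thm:opt}).

The passage through the circuit is taken from Ref.~\cite{Abbas}, and smooth threshold tests from Refs.~\cite{AR,BO,COPW}.
The description of back-action by random kicks, and the observation that small commutators reduce it, appear in Ref.~\cite{Sinha}.
Our use of conjugate copies is inspired by back-action evasion \cite{Tsang} and by Ref.~\cite{King}.
Our random couplings play the role of the central differences of Ref.~\cite{Gilyen}.
To our knowledge, the high-order cancellation for threshold tests (Lemma~\ref{lem:tests}) and the two resulting gate counts are new.

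Section~\ref{sec:VQA} sets up the problem.
Section~\ref{sec:QNDM} describes the measurement and bounds its back-action.
Section~\ref{sec:resources} derives the gate counts and compares them with earlier ones, and Sec.~\ref{sec:conclusions} concludes.

\section{Variational quantum algorithms}
\label{sec:VQA}

We consider $n$ qubits and a Hamiltonian written in Pauli strings $P_a$,
\begin{equation}
H=\sum_{a=1}^{J}h_aP_a,\qquad \sum_a|h_a|=1 .
\end{equation}
The second condition fixes the unit of energy, in which all errors are expressed.
The circuit is
\begin{equation}
U(\theta)=V_MR_M\cdots V_1R_1V_0,\qquad R_j=e^{-i\theta_jG_j/2},
\end{equation}
where the $V_j$ are arbitrary known circuits and each $G_j$ is a single-qubit Pauli operator.
This includes the layered circuits of Ref.~\cite{Melegari}.
It also includes rotations generated by Pauli strings, whose Clifford part can be absorbed in the $V_j$.
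The number of one- and two-qubit gates in $U$ is $k\ge\max(M,n)$.

The cost function is $f(\theta)=\langle\psi|H|\psi\rangle$ with $\ket{\psi}=U(\theta)\ket{0}$, and its gradient is $g=\nabla f$.
We call $\theta$ an {\it $\eps$-stationary point} if $|g_j(\theta)|\le\eps$ for every $j$.
The failure probability is $\delta$, and $\Ot$ hides powers of $\log(M/\eps\delta)$.

Let $W_j=V_MR_M\cdots R_{j+1}V_j$ be the part of the circuit after $R_j$, and let $\hat G_j=W_jG_jW_j^\dagger$.
Since $\partial_j\ket{\psi}=-\frac i2\hat G_j\ket{\psi}$, we have $g_j=\frac i2\langle\psi|[\hat G_j,H]|\psi\rangle$.
Draw a string $a$ with probability $|h_a|$ and a uniform sign $y$, and set
\begin{equation}
\ket{\phi}=e^{iy\pi P_a/4}\ket{\psi}=\frac{1+iyP_a}{\sqrt2}\ket{\psi}.
\label{eq:phi}
\end{equation}
The part of $\langle\phi|\hat G_j|\phi\rangle$ that is odd in $y$ equals $\frac{iy}{2}\langle\psi|[\hat G_j,P_a]|\psi\rangle$.
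Hence
\begin{equation}
g_j=\E\big[\,y\,\mathrm{sgn}(h_a)\langle\phi|\hat G_j|\phi\rangle\big].
\label{eq:grad}
\end{equation}
This combines the sampling of strings \cite{Harrow} with the exchange of generator and observable \cite{LiHadamard}.
The same random state serves for all $j$.

We will change one parameter at a time, by a fixed amount $\eta$.
We have $|f|\le1$ and $|\partial_j^2f|=\frac14|\langle[\hat G_j,[\hat G_j,H]]\rangle|\le1$.
Therefore, if $|g_j|\ge\eta$,
\begin{equation}
f\big(\theta-\eta\,\mathrm{sgn}(g_j)e_j\big)\le f(\theta)-\eta^2/2,
\label{eq:descent}
\end{equation}
where $e_j$ is the $j$-th unit vector.
At most $4/\eta^2$ such steps can be made.

We also need the change of the gradient along a path $\theta^{v+1}=\theta^v+\zeta_v\eta\,e_{j_v}$, with $\zeta_v=\pm1$.
As a function of one angle, each $g_j$ is a trigonometric polynomial $p$ of degree one.
It thus obeys $p(x+\eta)-p(x)=\sin(\eta/2)\sum_{\xi=\pm1}\xi\,p(x+(\eta+\xi\pi)/2)$.
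Summing over the steps gives, for $t'<t$,
\begin{equation}
g(\theta^{t})-g(\theta^{t'})=\lambda\,\E\Big[\xi\,g\Big(\theta^v+\zeta_v\frac{\eta+\xi\pi}{2}e_{j_v}\Big)\Big].
\label{eq:diff}
\end{equation}
Here $v$ is uniform in $\{t',\dots,t-1\}$, $\xi$ is a uniform sign, and $\lambda=2(t-t')\sin(\eta/2)\le(t-t')\eta$.

Both the gradient and the rescaled difference are vectors of the form
\begin{equation}
\mu=\E[\xi\,g(\vartheta)],
\label{eq:mu}
\end{equation}
with a sign $\xi$ and angles $\vartheta$ that we can sample classically.
The next section shows how to measure any such vector.

\section{Single-copy versus collective non-demolition measurement}
\label{sec:QNDM}

\subsection{Single-copy approach}

In the QNDM of Refs.~\cite{Solinas,Melegari}, the detector interacts with $H$ at two shifted values of one angle.
A shot takes of order $k+nJ$ gates, and shot noise requires at least of order $\eps^{-2}$ shots.
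The gradient thus costs at least of order $M(k+nJ)\eps^{-2}$ gates.
Measuring the generators in Eq.~(\ref{eq:grad}) projectively, one at a time, removes $J$ but leaves $\Ot(Mk\eps^{-2})$.
To remove $M$, the same states must survive the measurement of all the $\hat G_j$, which in general do not commute.

\subsection{Collective approach}
\label{sec:collective}

We use $N$ copies of the system.
For each copy, we independently draw a label $z=(\xi,\vartheta,a,y)$ and prepare the state (\ref{eq:phi}) at the angles $\vartheta$.
Call this state $\rho_z$, and let $O_{j,z}=\xi y\,\mathrm{sgn}(h_a)\hat G_j(\vartheta)$.
By Eq.~(\ref{eq:grad}), $\mu_j=\E\,\Tr\rho_zO_{j,z}$.
Each copy also undergoes two further independent randomizations.

First, with probability $1/2$, all its gates and observables are replaced by their complex conjugates.

Second, it receives a random coupling strength $c\in[-1,1]$.
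Fix an integer $q$, and let $\varphi_m=(2m-1)\pi/2q$ for $m=1,\dots,2q$.
We choose
\begin{equation}
c=(-1)^{m+1}\sin\varphi_m\quad\text{with prob.}\quad\frac{1}{4q^2\sin^2(\varphi_m/2)}.
\end{equation}
The interpolation formula of Riesz \cite{Riesz} states that every trigonometric polynomial $p$ of degree at most $q$ satisfies
\begin{equation}
p'(0)=\frac1{4q}\sum_{m=1}^{2q}\frac{(-1)^{m+1}p(\varphi_m)}{\sin^2(\varphi_m/2)}.
\end{equation}
Taking $p=\sin q\varphi$ shows that the probabilities sum to one.
Taking odd powers of $\sin\varphi$ gives
\begin{equation}
\E\,c=1/q,\qquad \E\,c^{m}=0\quad(m\text{ odd},\ 3\le m\le q).
\label{eq:cmoments}
\end{equation}

For the analysis, we regard all the classical labels as part of the copy.
A copy is then in a block-diagonal state $\sigma$.
It carries block-diagonal observables $A_j$, whose blocks are $c\,O_{j,z}$ or $c\,O_{j,z}^*$.
We write $\bar A=N^{-1}\sum_{i}A^{(i)}$ for the average of an operator over the copies.

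A {\it test} $(j,\tau)$ asks whether $\mu_j$ is above the threshold $\tau$.
A fresh detector qubit in $\ket0$ is coupled to the copies by
\begin{equation}
\exp[-i\alpha(B)\otimes Y],\qquad B=\bar A_j-\tau/q,
\label{eq:coupling}
\end{equation}
and is then measured in the computational basis.
Here $\alpha(x)=\frac\pi2\Phi(x/\omega)$, where $\Phi$ is the standard normal distribution function and $\omega$ is a small width.
The detector stays in $\ket0$ well below the threshold and flips to $\ket1$ well above it.
The coupling commutes with $\bar A_j$, so the measurement is non-demolition.

All the tests are made in one backward passage through the circuit.
Once $W_j^\dagger$ has been applied to each copy (with its own angles, and conjugated where required), $\hat G_j$ is the single-qubit operator $G_j$.
We add the $N$ weighted values of $G_j$ coherently into a register, perform the tests for this $j$, and uncompute the register.
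Undoing $R_j$ and $V_{j-1}$ then brings us to $j-1$.

Preparation and backward passage take $O(Nk)$ gates.
For $K$ tests, the sums and the evaluations of $\alpha$ take $MN+K$ arithmetic operations.
With $O(\log(KN/\delta))$ bits of precision, each operation has polylogarithmic cost and rounding adds only $O(\delta)$ to the failure probability.
We therefore treat the arithmetic as exact.

\subsection{Cancellation of the back-action}

A test far from its threshold hardly disturbs the copies.
A test close to it gives them a random kick, which shifts the other observables through nested commutators.
The two randomizations make the averages of these commutators vanish.

\begin{lemma}
\label{lem:tests}
Let $0<\eps\le1$, and fix a list of $K$ tests in advance.
Call $(j,\tau)$ critical if $|\mu_j-\tau|<\eps$, and suppose that at most $s$ tests are critical.
Let $\ell=\lceil\ln(2K/\delta)\rceil$, let $q$ be the least positive integer with $2^q\ge30q/\eps$, and let $\omega=\eps/(q\sqrt{8\ell})$.
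If
\begin{equation}
N\ge\max\Big\{\frac{(120q)^2\ell}{\eps^2},\ \frac{34q\ell\sqrt{s+\ell}}{\eps}\Big\},
\label{eq:N}
\end{equation}
then, with probability at least $1-\delta$, all non-critical tests are answered correctly.
\end{lemma}

\begin{proof}
{\it Nested commutators.}
For a word $w$ in the indices $1,\dots,M$, define $A_w$ recursively by $A_{jw}=[A_j,A_w]/2i$.
These operators are Hermitian and have norm at most one.
Define $O_{w,z}$ in the same way from the $O_{j,z}$.
On an unconjugated block, $A_w=c^{|w|}O_{w,z}$.
On a conjugated block, $A_w=(-1)^{|w|-1}c^{|w|}O_{w,z}^*$, because of the factors $i$.
Since $\Tr\rho_z^*O_{w,z}^*=\Tr\rho_zO_{w,z}$, conjugation cancels the mean for even $|w|$.
Equation~(\ref{eq:cmoments}) deals with odd $|w|$, and we obtain
\begin{equation}
\Tr\sigma A_j=\mu_j/q,\qquad\Tr\sigma A_w=0\quad(2\le|w|\le q).
\end{equation}

Set $x_j=A_j-\mu_j/q$, and $x_w=2^{1-|w|}A_w$ for $|w|\ge2$.
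Then, for words of any length,
\begin{equation}
\|x_w\|\le2,\quad|\Tr\sigma x_w|\le2^{-q},\quad[\bar A_j,\bar x_w]=\frac{4i}{N}\bar x_{jw}.
\label{eq:x}
\end{equation}
For a state $\rho$ of the $N$ copies, let $\|X\|_\rho^2=\Tr\rho X^\dagger X$.
We measure the disturbance by
\begin{equation}
F(\rho)=\sup_\Pi\|\Pi\|_\rho^2,
\end{equation}
where $\Pi=\bar x_{w_1}\cdots\bar x_{w_\ell}$ runs over all ordered products of $\ell$ factors.

{\it Initial state.}
Expand $\Tr\sigma^{\otimes N}\Pi^\dagger\Pi$ by choosing a copy for each of its $2\ell$ factors.
Every term factorizes over the copies.
Suppose that exactly $v$ of the factors sit on copies that are chosen more than once.
By Eq.~(\ref{eq:x}), the term has modulus at most $N^{-2\ell}\,2^v\,2^{-q(2\ell-v)}$.

These $v$ factors occupy at most $d=\lfloor v/2\rfloor\le\ell\le N$ copies.
They can thus be placed in at most $\binom Nd d^v\le(eN)^d\ell^{v-d}\le(eN\ell)^{v/2}$ ways.
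The other factors can be placed in at most $N^{2\ell-v}$ ways.
Summing over the choice of the $v$ factors with the binomial theorem, we get
\begin{equation}
F(\sigma^{\otimes N})\le\Big(2^{-q}+4\sqrt{\ell/N}\Big)^{2\ell}\le\Big(\frac{\eps}{15q}\Big)^{2\ell}.
\label{eq:F0}
\end{equation}

{\it Effect of one test.}
Write $\alpha=\alpha(B)$ and $\ad_BX=[B,X]$.
After tracing out the detector, Eq.~(\ref{eq:coupling}) maps $\rho$ to $\rho'=\frac12\sum_\pm e^{\pm i\alpha}\rho\,e^{\mp i\alpha}$.

We say that an operator has {\it weight} at most $\Omega$ if it is a sum or integral of operators $e^{iuB}\Pi$, with $u$ real, whose coefficients have total modulus at most $\Omega$.
A unitary on the left does not change $\|\cdot\|_\rho$.
Such an operator therefore has $\|\cdot\|_\rho\le\Omega\sqrt{F(\rho)}$.
By Eq.~(\ref{eq:x}) and the Leibniz rule, $\ad_B$ multiplies weights by at most $\gamma=4\ell/N$.

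Next, we use the representation
\begin{equation}
\alpha(x)=\frac\pi4+\frac14\int_{-\infty}^\infty e^{-\omega^2u^2/2}\,\frac{\sin ux}{u}\,du .
\end{equation}
Together with $[e^{iuB},X]=e^{iuB}(1-e^{-iu\,\ad_B})X$, it gives
\begin{equation}
\ad_\alpha X=\int_{-\infty}^\infty\frac{e^{-\omega^2u^2/2}}{4iu}\,e^{iuB}\big(1-e^{-iu\,\ad_B}\big)X\,du .
\end{equation}
Hence $\ad_\alpha$ multiplies weights by at most
\begin{equation}
\kappa=\int_{-\infty}^\infty e^{-\omega^2u^2/2}\,\frac{e^{\gamma|u|}-1}{4|u|}\,du
\le\sqrt{\frac\pi2}\,\frac\gamma\omega\,e^{\gamma^2/2\omega^2},
\end{equation}
where we used $e^x-1\le xe^x$.
By Eq.~(\ref{eq:N}), $\gamma/\omega\le\frac13\sqrt{\ell/(s+\ell)}$.
It follows that $\kappa\le3\gamma/\omega$ and $s\kappa^2\le\ell$.

The operators $C=\cos(\ad_\alpha)\Pi$ and $S=\sin(\ad_\alpha)\Pi$ have weights at most $\cosh\kappa$ and $\sinh\kappa$.
Since $e^{\pm i\alpha}\Pi e^{\mp i\alpha}=C\pm iS$,
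\begin{equation}
\|\Pi\|_{\rho'}^2=\frac12\sum_\pm\|C\pm iS\|_\rho^2=\|C\|_\rho^2+\|S\|_\rho^2 .
\end{equation}
Therefore $F(\rho')\le\cosh(2\kappa)F(\rho)\le e^{2\kappa^2}F(\rho)$.
With Eq.~(\ref{eq:F0}) and $2e^2<15$, any state $\rho$ reached after at most $s$ tests satisfies
\begin{equation}
F(\rho)\le e^{2\ell}\Big(\frac{\eps}{15q}\Big)^{2\ell}\le\Big(\frac{\eps}{2eq}\Big)^{2\ell}.
\end{equation}
Taking $\Pi=\bar x_j^{\,\ell}$ and using Markov's inequality, we find in such a state
\begin{equation}
\Pr\big[|\bar x_j|>\eps/2q\big]\le e^{-2\ell}\quad\text{for every }j.
\label{eq:tail}
\end{equation}

{\it Non-critical tests.}
Purify the copies and defer all detector measurements to the end.
Consider an ideal process in which the critical tests are unchanged.
In each non-critical test, $\alpha(B)$ is replaced by the number $\alpha_*\in\{0,\pi/2\}$ that gives the correct answer.
Only the critical tests act on the copies, so Eq.~(\ref{eq:tail}) holds throughout the ideal process.

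For a non-critical test, $B=\bar x_j+(\mu_j-\tau)/q$.
On the subspace $|\bar x_j|\le\eps/2q$, it has the correct sign and $|B|\ge\eps/2q$.
The bound $\Phi(-x)\le\frac12e^{-x^2/2}$ then gives $|\alpha-\alpha_*|\le e^{-\ell}$.
Elsewhere, $|\alpha-\alpha_*|\le\pi/2$.
Applied to the ideal state, the real and the ideal couplings thus give vectors at distance at most $(1+\pi^2/4)^{1/2}e^{-\ell}\le2e^{-\ell}$.

By telescoping, the final real and ideal states are at distance at most $2Ke^{-\ell}\le\delta$.
The ideal process never errs on a non-critical test, which proves the claim.
\end{proof}

A ladder of thresholds turns the tests into estimates.

\begin{lemma}
\label{lem:est}
Let $b\ge0$ and $0<\eps\le1$, and let $\mathcal S$ be a set of indices of which at most $s$ have $|\mu_j|>b$.
With $\Ot(k(\eps^{-2}+\sqrt s\,\eps^{-1}))$ gates, we obtain numbers $\hat\mu_j$ such that, with probability at least $1-\delta$, for all $j\in\mathcal S$:

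(i) $|\hat\mu_j-\mu_j|<b+\eps$;

(ii) if $\hat\mu_j\ne0$, then $|\mu_j|>b$ and $\mu_j$ has the sign of $\hat\mu_j$.
\end{lemma}

\begin{proof}
For each $j\in\mathcal S$, test the thresholds $\pm[b+(m+\frac12)\eps]$ for $m=0,\dots,\lceil1/\eps\rceil$.
Apply Lemma~\ref{lem:tests} with $\eps/2$ in place of $\eps$.
Each index has at most one critical test, and none if $|\mu_j|\le b$.

Since $|\mu_j|\le1$, the lowest threshold is answered ``above'' and the highest ``below''.
There are therefore adjacent thresholds $\tau<\tau'$ with these two answers, and we output their midpoint.
Each of the two tests is either correct or critical, so $\tau-\eps/2<\mu_j<\tau'+\eps/2$.
For the central pair, $\hat\mu_j=0$ and $|\mu_j|<b+\eps$.
For any other pair, the error is below $\eps$ and (ii) holds.

The gate count follows from Sec.~\ref{sec:collective}, with $K=O(M/\eps)$ and $q=O(\log(2/\eps))$.
\end{proof}

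We call $b$ the {\it cutoff}, $\eps$ the {\it resolution} and $s$ the {\it budget} of this measurement.

\section{Resource estimates}
\label{sec:resources}

In both algorithms below, once the Hamiltonian has been read, the classical running time obeys the same bound as the gate count, up to logarithms.

\subsection{Gradient}

\begin{theorem}
\label{thm:grad}
Let $0<\eps\le1$, and let $s$ be the number of indices with $|g_j(\theta)|>\eps/2$.
There is an algorithm that does not know $s$ and, with probability at least $1-\delta$, estimates every $g_j(\theta)$ within $\eps$ using
\begin{equation}
\Ot\Big(k\Big[\frac1{\eps^2}+\frac{\sqrt s}{\eps}\Big]\Big)
\label{eq:gradcost}
\end{equation}
gates.
\end{theorem}

\begin{proof}
Let $R=\lceil\log_2(3M/\delta)\rceil$ and $\mathcal S_0=\{1,\dots,M\}$.
Form $\mathcal S_{i+1}$ by keeping each element of $\mathcal S_i$ with probability $1/2$.
Then $\mathcal S_R$ is empty, except with probability $\delta/3$.
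Set $\eps'=\eps/2R$ and $b_i=\eps-(i+1)\eps'$.

For $i=R-1,\dots,0$, apply Lemma~\ref{lem:est} to $g$ on $\mathcal S_i$.
Use cutoff $b_i$, resolution $\eps'$, failure probability $\delta/3R$ and budget
\begin{equation}
s_i=4m_{i+1}+8\ln(3R/\delta).
\end{equation}
Here $m_{i+1}$ is the number of nonzero outputs of the previous round, and $m_R=0$.

We check by induction that the budgets suffice.
Let $n_i$ be the number of $j\in\mathcal S_i$ with $|g_j|>b_i$.
If $n_i\ge8\ln(3R/\delta)$, Hoeffding's inequality shows that at least $n_i/4$ of them lie in $\mathcal S_{i+1}$, except with probability $e^{-n_i/8}\le\delta/3R$.
Since $b_{i+1}+\eps'=b_i$, property (i) shows that each of these gave a nonzero output in the previous round.
Hence $n_i\le s_i$.

By property (ii) and $b_i\ge\eps/2$, every $m_i$ is at most $s$, which gives Eq.~(\ref{eq:gradcost}).
The last round has error below $b_0+\eps'=\eps$.
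The failure probabilities add up to at most $\delta$.
\end{proof}

Since $s\le4\|g\|_2^2/\eps^2$, the cost is also $\Ot(k(1+\|g\|_2)\eps^{-2})$.
Thus any gradient of bounded Euclidean norm is measured, up to logarithms, for the price of estimating the energy once by sampling.

\subsection{Energy minimization}

To make a step, we only need one large derivative.
If we stop the algorithm of Theorem~\ref{thm:grad} at the first round with a nonzero output, all budgets are logarithmic.
With $\Ot(k\eps^{-2})$ gates, we then either find an index with $|g_j|>\eps/2$ and its sign, or certify $\eps$-stationarity.
By Eq.~(\ref{eq:descent}) with $\eta=\eps/2$, the whole optimization costs
\begin{equation}
\Ot(k\eps^{-4})
\label{eq:simple}
\end{equation}
gates.
This bound could also be obtained from Refs.~\cite{BO,Abbas}.

We now remove one power of $\eps$, which relies on the term $\sqrt s/\eps$ of Lemma~\ref{lem:est}.
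Instead of measuring each gradient anew, we measure gradient differences on a binary tree of time intervals.
This is a form of variance reduction \cite{Arjevani,Arora}.
To keep the differences sparse, we first clear a random subset of the parameters, in the spirit of Clarkson's sampling method \cite{Clarkson}.

\begin{theorem}
\label{thm:opt}
Let $0<\eps\le1/2$, $\nu=\lceil\log_2(1/\eps)\rceil$ and $Q=9(\nu+1)$.
For any integer $1\le r\le\log_2M$ and any starting point, there is an algorithm that, with probability at least $1-\delta$, lowers the energy at each step and stops at an $\eps$-stationary point after
\begin{equation}
\Ot\big(k\,M^{1/2r}Q^{4r}\eps^{-3}\big)
\label{eq:optcost}
\end{equation}
gates in total.
\end{theorem}

For $r=\lceil\sqrt{\ln M/(8\ln Q)}\,\rceil$, we have
\begin{equation}
M^{1/2r}Q^{4r}\le Q^4\exp\big(2\sqrt{2\ln M\ln Q}\big).
\end{equation}
The cost is therefore $kM^{o(1)}\eps^{-3}$ whenever $1/\eps$ and $1/\delta$ are at most polynomial in $M$.

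\begin{proof}
{\it Algorithm.}
Set $\tau_i=\eps Q^{i-r}$ for $i=0,\dots,r$.
Let $\eta=\tau_0$, $T=\lceil4/\eta^2\rceil$ and $D=\lceil M^{1/r}\rceil$.
Order the indices at random, and let $\mathcal S_i$ contain the first $\min(M,D^i)$ of them.
The set $\mathcal S_r$ contains all indices.

At time $t$, that is, after $t$ steps, we go through the stages $i=1,\dots,r$.
Stage $i$ estimates $g(\theta^t)$ on $\mathcal S_i$ with error at most $\tau_i/3$, as described below.
If some estimate has modulus at least $2\tau_i/3$, we move that parameter by $\eta$ against the estimated sign and pass to time $t+1$.
Otherwise we go on to the next stage.
If stage $r$ finds nothing, we output $\theta^t$.

Suppose that the estimates have the stated accuracy.
A stage that finds nothing certifies $|g_j|\le\tau_i$ on $\mathcal S_i$, so the output is $\eps$-stationary.
A step is made only when $|g_j|\ge\tau_i/3\ge\eta$, and its sign is correct.
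By Eq.~(\ref{eq:descent}), there are at most $T$ steps.
We abort if this number is exceeded.

{\it Sparsity.}
At most $(2M+1)^T$ points can be reached in up to $T$ steps.
Let
\begin{equation}
s=\big\lceil D\,[\,T\ln(2M+1)+\ln(2r/\delta)\,]\big\rceil=\Ot(D/\eta^2).
\end{equation}
Fix one reachable point and $i\ge2$.
Given $\mathcal S_i$, the set $\mathcal S_{i-1}$ is a uniformly random subset containing at least a fraction $1/D$ of it.
If more than $s$ indices of $\mathcal S_i$ have $|g_j|>\tau_{i-1}$, then $\mathcal S_{i-1}$ misses all of them with probability at most $e^{-s/D}$.

By a union bound, with probability at least $1-\delta/2$ such a miss occurs for no reachable point and no $i$.
Stage $i$ is reached only when $|g_j|\le\tau_{i-1}$ on $\mathcal S_{i-1}$.
Hence, {\it whenever stage $i$ is reached, at most $s$ indices of $\mathcal S_i$ have $|g_j|>\tau_{i-1}$}.
For $i=1$ this holds because $|\mathcal S_1|\le D\le s$.

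{\it Estimates.}
Suppose that stage $i$ is reached at time $t$.
For $d=0,\dots,\nu$, let $I_d$ be the interval of the form $[m2^d,(m+1)2^d)$, with $m$ an integer, that contains $t$.
Let $t_d$ be the first time in $I_d$ at which stage $i$ was reached.
Then $t=t_0\ge t_1\ge\dots\ge t_\nu$ and
\begin{equation}
g(\theta^t)=g(\theta^{t_\nu})+\sum_{d=0}^{\nu-1}\big[g(\theta^{t_d})-g(\theta^{t_{d+1}})\big].
\label{eq:tree}
\end{equation}
The $d$-th difference depends only on $i$ and $I_d$, and the first term only on $i$ and $I_\nu$.
We measure each term once, on $\mathcal S_i$, when it is first needed, and we store the result.
A difference with $t_d=t_{d+1}$ is set to zero.

For the first term, we use Lemma~\ref{lem:est} with cutoff $\tau_{i-1}$, resolution $\eta$ and budget $s$.
Its error is below $2\tau_{i-1}$.

The $d$-th difference equals $\lambda\mu$, with $\mu$ of the form (\ref{eq:mu}) and $\lambda\le2^{d+1}\eta$, by Eq.~(\ref{eq:diff}).
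Stage $i$ was reached at both endpoints.
Thus at most $2s$ components of the difference in $\mathcal S_i$ exceed $2\tau_{i-1}$ in modulus.
We use Lemma~\ref{lem:est} with cutoff $2\tau_{i-1}/\lambda$, resolution $2^{-d-1}$ and budget $2s$.
After multiplication by $\lambda$, the error is below $2\tau_{i-1}+\eta\le3\tau_{i-1}$.

The total error in Eq.~(\ref{eq:tree}) is at most $3(\nu+1)\tau_{i-1}=\tau_i/3$, as required.
There are at most $r(\nu+1)(T+1)$ measurements, each made on fresh copies, and we divide the remaining failure probability $\delta/2$ among them.
Induction over the successive stages then justifies all the accuracy assumptions made above.

{\it Gate count.}
For each stage, there are $O(T/2^d)$ intervals of length $2^d$.
In units of $k$ gates, the differences cost
\begin{equation}
\sum_{d<\nu}\frac{T}{2^d}\,\Ot\big(4^d+2^d\sqrt s\big)=\Ot\Big(\frac T\eps+T\sqrt s\Big)=\Ot\Big(\frac{\sqrt D}{\eta^3}\Big).
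\end{equation}
The first terms cost
\begin{equation}
\frac{T}{2^\nu}\,\Ot\Big(\frac1{\eta^2}+\frac{\sqrt s}{\eta}\Big)=\Ot\Big(\frac{\eps\sqrt D}{\eta^4}\Big).
\end{equation}
Inserting $\eta=\eps Q^{-r}$ and $D\le2M^{1/r}$, and summing over the $r\le\log_2M$ stages, gives Eq.~(\ref{eq:optcost}).
\end{proof}

\subsection{Comparison with other approaches}

\begin{table}[t]
\caption{Gate counts, up to logarithms, for one gradient with error $\eps$ and for reaching an $\eps$-stationary point.
In the first four rows, the last column is our own count for $O(\eps^{-2})$ steps of the form (\ref{eq:descent}).
The fourth row is an extrapolation explained in the text.
Methods with exponential classical processing are omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Gradient & Optimization\\
\hline
QNDM \cite{Melegari} & $M(k+nJ)\eps^{-2}$ & $M(k+nJ)\eps^{-4}$\\
Sampled DM & $Mk\eps^{-2}$ & $Mk\eps^{-4}$\\
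Coherent \cite{Gilyen,Huggins} & $\sqrt M(k+nJ)\eps^{-1}$ & $\sqrt M(k+nJ)\eps^{-3}$\\
Tests \cite{Abbas,BO,COPW} & $k\sqrt{s+1}\,\eps^{-2}$ & $k\eps^{-4}$\\
This work & $k(\eps^{-2}+\sqrt s\,\eps^{-1})$ & $kM^{o(1)}\eps^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the gate counts.
Relative to the QNDM of Ref.~\cite{Melegari}, the complete optimization saves a factor $M^{1-o(1)}(1+nJ/k)/\eps$.

For $\eps\ge M^{-1/2}$, Theorem~\ref{thm:grad} matches the $\sqrt M/\eps$ runs of the coherent methods even when $s=M$.
It is polynomially better when $s$ and $\eps^{-2}$ are polynomially smaller than $M$.
This is consistent with the lower bound of Ref.~\cite{Gilyen}, which assumes that only the values of $f$ are accessible.
Our detector acts between the gates.

The fourth row is not stated in the papers cited there.
Reference~\cite{COPW} needs about $\sqrt{s}/\eps^{2}$ copies when a classical learner makes $s$ mistakes.
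The row shows what we expect from using its tests in the scheme of Ref.~\cite{Abbas}, with the learner replaced by the guess $g=0$.
We include it as the strongest competitor we know.
Cancelling the back-action improves its gradient cost by a factor of order $\min(\sqrt s,1/\eps)$.

For the optimization, take $\eps=M^{-\beta}$ with $0<\beta<1/2$.
The best earlier row requires $M^{4\beta}$ circuit runs, whereas Theorem~\ref{thm:opt} requires $M^{3\beta+o(1)}$.
At constant $\eps$, the simpler bound (\ref{eq:simple}) is preferable.
For $\eps\ll M^{-1/2}$ we claim no advantage over coherent methods.
Variance reduction with direct measurements has been studied in Ref.~\cite{Nguyen} for the Euclidean norm of the gradient, with a cost that remains at least linear in $M$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that a non-demolition detector coupled to many copies can read all the derivatives of a variational circuit in a few backward passages.
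Random conjugation and random couplings cancel its back-action to high order.
As a result, the cost of a gradient is set by the number of its large components, and a complete optimization needs $M^{o(1)}\eps^{-3}$ circuit runs.

These results are analytical and asymptotic, and they assume noiseless gates.
The constants are large, and we make no claim about small molecules or present devices.
The memory is about $Nn$ qubits, with $N$ given by Eq.~(\ref{eq:N}), against $n+1$ qubits for the single-copy QNDM.
Our stopping rule bounds each derivative relative to $\sum_a|h_a|$.
Like any gradient criterion, it does not exclude local minima or barren plateaus.

Two questions remain open.
The first is whether the factor $M^{o(1)}$ in Theorem~\ref{thm:opt} can be made polylogarithmic.
The second is whether the term $\sqrt s/\eps$ in Theorem~\ref{thm:grad} can be removed with efficient classical processing, which would give backpropagation scaling for every gradient.

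\begin{thebibliography}{99}
\bibitem{Peruzzo} A. Peruzzo {\it et al.}, Nat. Commun. {\bf 5}, 4213 (2014).
\bibitem{Cerezo} M. Cerezo {\it et al.}, Nat. Rev. Phys. {\bf 3}, 625 (2021).
\bibitem{Schuld} M. Schuld, V. Bergholm, C. Gogolin, J. Izaac, and N. Killoran, Phys. Rev. A {\bf 99}, 032331 (2019).
\bibitem{Solinas} P. Solinas, S. Caletti, and G. Minuto, Eur. Phys. J. D {\bf 77} (2023), doi:10.1140/epjd/s10053-023-00648-y.
\bibitem{Melegari} D. Melegari, R. Abdul Razaq, G. Minuto, and P. Solinas, arXiv:2503.24090 (2025).
\bibitem{Bowles} J. Bowles, D. Wierichs, and C.-Y. Park, Quantum {\bf 9}, 1873 (2025).
\bibitem{Gilyen} A. Gily\'en, S. Arunachalam, and N. Wiebe, in {\it Proc. SODA} (2019), p. 1425.
\bibitem{Huggins} W. J. Huggins, K. Wan, J. McClean, T. E. O'Brien, N. Wiebe, and R. Babbush, Phys. Rev. Lett. {\bf 129}, 240501 (2022).
\bibitem{AR} S. Aaronson and G. N. Rothblum, in {\it Proc. STOC} (2019), p. 322.
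\bibitem{BO} C. B\u{a}descu and R. O'Donnell, TheoretiCS {\bf 3}, 7 (2024).
\bibitem{Abbas} A. Abbas, R. King, H.-Y. Huang, W. J. Huggins, R. Movassagh, D. Gilboa, and J. R. McClean, arXiv:2305.13362 (2023).
\bibitem{Sinha} P. Sinha, arXiv:2411.01420 (2024).
\bibitem{COPW} S. Chen, R. O'Donnell, A. Pelecanos, and J. Wright, arXiv:2607.29686 (2026).
\bibitem{JHL} F. G. Jeronimo, Q. Huang, and L. Liu, arXiv:2608.06345 (2026).
\bibitem{Grewal} S. Grewal, A. Pelecanos, J. Spilecki, E. Tang, and J. Wright, arXiv:2610.06781 (2026).
\bibitem{Li} D. Li, arXiv:2612.32995 (2026).
\bibitem{Tsang} M. Tsang and C. M. Caves, Phys. Rev. X {\bf 2}, 031016 (2012).
\bibitem{King} R. King, K. Wan, and J. R. McClean, PRX Quantum {\bf 5}, 040301 (2024).
\bibitem{Harrow} A. W. Harrow and J. C. Napp, Phys. Rev. Lett. {\bf 126}, 140502 (2021).
\bibitem{LiHadamard} D. Li, D. Dulal, M. Ohorodnikov, H. Wang, and Y. Ding, arXiv:2408.05406 (2024).
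\bibitem{Riesz} M. Riesz, Jahresber. Dtsch. Math.-Ver. {\bf 23}, 354 (1914).
\bibitem{Arjevani} Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, A. Sekhari, and K. Sridharan, in {\it Proc. COLT} (2020).
\bibitem{Arora} R. Arora, R. Bassily, T. Gonz\'alez, C. Guzm\'an, M. Menart, and E. Ullah, in {\it Proc. ICML} (2023).
\bibitem{Clarkson} K. L. Clarkson, J. ACM {\bf 42}, 488 (1995).
\bibitem{Nguyen} L. M. Nguyen, S. Mukherjee, and D. T. Phan, arXiv:2609.38800 (2026).
\end{thebibliography}

\end{document}
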